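\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{summary}[theorem]{Summary}

\newcommand{\aca}{\mathbf{ACA}}
\newcommand{\lo}{\mathbf{LO}}
\newcommand{\pt}{\mathbf P}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rng}{\operatorname{rng}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\rs}{\!\restriction\!}
\newcommand{\dc}[1]{\mathbf{\Sigma}^1_{#1}\textbf{-DC}}
\newcommand{\bi}[1]{\mathbf{\Pi}^1_{#1}\textbf{-BI}}

\title[Derivatives of normal ptykes]{Derivatives of normal ptykes and\\ the strength of second order arithmetic}
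\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Freund and Rathjen have shown that derivatives of normal functions, represented by dilators, have the strength of $\Pi^1_1$-bar induction or, equivalently, of $\Sigma^1_1$-dependent choice. This is far below $\Pi^1_1$-comprehension, where one usually turns to collapsing functions. We show that derivatives alone exhaust second order arithmetic when they are taken in all finite types. To this end we define normality and derivatives for operators on Girard's ptykes, in such a way that level one gives the known notions. For each $n\geq1$, the statement that derivatives of level $n$ preserve well-foundedness is equivalent to $\Sigma^1_n$-dependent choice over $\aca_0$. If the fixed points are only enumerated along well-orders, the statement is equivalent to $\Pi^1_n$-bar induction. In particular, derivatives of level two are stronger than the Bachmann-Howard principle. Derivatives of level three yield $\Pi^1_2$-comprehension, and their well-foundedness is unprovable in full second order arithmetic with countable choice.
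\end{abstract}

\maketitle

\section{Introduction}

A function on the countable ordinals is called normal if it is strictly increasing and continuous. The fixed points of such a function are enumerated by a second normal function, its derivative. A.~Freund and M.~Rathjen~\cite{FR21} have measured the logical strength of this construction. They represent normal functions by suitable dilators, the uniform endofunctors of well-orders that were introduced by \mbox{J.-Y.}~Girard~\cite{Gi81}. Their theorem says that, over $\aca_0$, the derivatives of all normal dilators are again dilators precisely if $\Pi^1_1$-bar induction holds. By a result of S.~Simpson~\cite{Si82}, the latter is equivalent to $\Sigma^1_1$-dependent choice.

An assertion that some construction preserves well-foundedness is called a well-ordering principle. One would like to capture the strong axioms of reverse mathematics by such principles (see~\cite{Ra20} for a survey). From this viewpoint the result on derivatives looks like a limitation. The much stronger axiom of $\Pi^1_1$-comprehension is equivalent to the Bachmann-Howard principle, which asserts the existence of collapsing functions~\cite{Fr19}. Freund and Rathjen take this contrast as evidence that strong notation systems owe their strength to collapsing and not to derivatives. In the present paper we show that the limitation disappears in higher types: derivatives suffice to reach all of second order arithmetic.

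We use Girard's hierarchy of ptykes. The $0$-ptykes are the well-orders, and an $(m+1)$-ptyx is a uniform functor from $m$-ptykes to well-orders. Thus the $1$-ptykes are the dilators. An \emph{$n$-operator} $Q$ assigns a linear order $Q(X,G)$ to arguments $X$ of level $n-2$ and $G$ of level $n-1$. It is \emph{good} if this order is well-founded whenever $X$ and $G$ are ptykes. For $n=1$ the first argument is absent and we recover dilators.

It is not obvious how the fixed points of an operator should be enumerated along a ptyx $F$. On level one, each index cuts off an initial segment of the index order, and the corresponding fixed point is built from the earlier ones. On higher levels, an index $\sigma\in F(X)$ mentions elements of $X$, so that it does not cut off a subfunctor of~$F$. However, it does cut off a subfunctor of the \emph{shift} $F_X:Y\mapsto F(X+Y)$. For this reason we let operators act by
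\begin{equation*}
Q[F](X)=Q(X,F_X).
\end{equation*}
With this action, the notions of normality, upper derivative and derivative from~\cite{FR21} extend to all levels. For each $F$, the derivative $\partial Q$ provides an object $E=\partial Q[F]$ with an isomorphism $Q[E]\cong E$, and an embedding $\eta:F\to E$ that lists the fixed points of $Q$ inside $E$. No collapsing is involved. We will show that the following are equivalent over $\aca_0$, for each $n\geq 1$:
\begin{enumerate}[label=(\arabic*)]
\item Every good normal $n$-operator has a good derivative.
\item Every good normal $n$-operator has a good upper derivative.
\item The principle of $\Sigma^1_n$-dependent choice holds.
\end{enumerate}
Here statement (3), abbreviated $\dc{n}$, is the schema
\begin{equation*}
\forall_U\exists_V\varphi(U,V)\rightarrow\forall_U\exists_Z(Z_0=U\land\forall_i\,\varphi(Z_i,Z_{i+1}))
\end{equation*}
for $\Sigma^1_n$-formulas $\varphi$ with parameters. By coding finite histories one sees that this agrees with the formulation in~\cite[Section~VII.6]{Si09}.

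Above level one, dependent choice is stronger than bar induction. We will see that the difference lies in the length of the enumeration. Let us view a well-order $\alpha$ as a constant ptyx. Then the following are also equivalent over $\aca_0$:
\begin{enumerate}[label=(\arabic*$'$)]
\item Every good normal $n$-operator has a derivative $S$ such that $S[\alpha]$ is a ptyx for each well-order $\alpha$.
\item Every good normal $n$-operator has an upper derivative with this property.
\item Induction for $\Pi^1_n$-formulas holds along every well-order ($\bi{n}$).
\end{enumerate}
For $n=1$ both equivalences amount to the theorem of Freund and Rathjen. For $n=2$, statement (1) is equivalent to $\Delta^1_2$-comprehension together with $\Sigma^1_2$-induction. For $n=3$ it implies $\Pi^1_2$-comprehension. Taken for all $n$, it axiomatizes second order arithmetic with dependent choice. By contrast, the statements (1$'$) do not even yield $\Pi^1_1$-comprehension (see Corollary~\ref{cor:consequences}). So what limits derivatives is the type of their indices, and not the absence of collapsing.

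Let us outline why (2) implies (3). Suppose that some total relation has no infinite chain. Then the finite attempts to build a chain form an $(n-1)$-ptyx~$F$. For $\sigma\in F(X)$ we let $\mathcal T_\sigma(X)$ be the tree that searches for a genuine finite chain which agrees with $\sigma$. A finite chain can always be prolonged, at the price of passing from $X$ to some $X+Y$. Hence $\mathcal T_\sigma(X)$ is well-founded if the trees $\mathcal T_\tau(X+Y)$ with $\tau<\sigma$ are. This implication is witnessed by a good normal operator, and $\mathcal T_\sigma(X)$ embeds into any upper derivative, just above the fixed point with index $\sigma$. So all these trees are well-founded, which is absurd because the empty chain exists. Conversely, assume that $\partial Q[F](X)$ is ill-founded below $\eta(\sigma)$. An induction over $\mathbb N$ yields the same situation for an index $\tau<\sigma$ in some $F(X+Y)$. Dependent choice then produces a descending sequence in $F(X+Y_0+Y_1+\dots)$.

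Section~\ref{sect:normal} introduces ptykes, normal operators and their derivatives in second order arithmetic. In Section~\ref{sect:reversal} we deduce (3) from (2) and (3$'$) from (2$'$). Section~\ref{sect:construction} shows that derivatives exist in the weak theory $\aca_0^+$, so that the strength of (1) lies in the preservation of well-foundedness. The latter is established in Section~\ref{sect:wf}, which ends with the official statements (Theorems~\ref{thm:main-dc} and~\ref{thm:main-bi}).

We now relate our results to earlier work. The closest result above level one is due to Freund~\cite{Fr21}. He calls an endofunctor of dilators normal if it preserves initial segments, which is our condition (N1) below. He proves that the existence of a single fixed point for each such functor is equivalent to $\Pi^1_2$-induction along~$\mathbb N$. As a motivation he points to $\Pi^1_2$-bar induction and $\Pi^1_2$-comprehension. We do not know of a published well-ordering principle that is equivalent to $\bi{n}$ or $\dc{n}$ for any $n>1$. On the level of $\Pi^1_1$-comprehension, it is known that collapsing can be replaced by recursion along dilators. This idea goes back to Girard's functor~$\Lambda$, and an equivalence has been established by J.~Aguilera, A.~Freund and A.~Weiermann~\cite{AFW24}. Our shifts are reminiscent of Girard's separation of variables~\cite{Gi81} and of the bound variables in H.~Towsner's notation systems~\cite{To25}. We stress that we prove equivalences and do not compute proof-theoretic ordinals.

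Several ingredients are adapted from the literature. The search trees of Section~\ref{sect:reversal} come from the proof that the notion of $m$-ptyx is $\Pi^1_{m+1}$-complete, which is due to Girard, with an argument by D.~Normann for dilators (see~\cite{Gi82,GR85}). The passage to a normal operator is modelled on Girard's construction of flowers, and the embedding into an upper derivative follows the pattern of~\cite[Section~3]{FR21}. Our treatment of dependent choice extends an argument of Simpson~\cite{Si82}. The construction of derivatives as direct limits is due to P.~Aczel~\cite{Ac67} on level one.

\section{Normal ptykes in second order arithmetic}\label{sect:normal}

Let $\lo$ be the category of countable linear orders and embeddings. For parallel embeddings, $f\leq g$ means that $f(x)\leq g(x)$ holds for all $x$. We write $X\rs x$ for the set of predecessors of $x$ in an order $X$. The material up to Lemma~\ref{lem:uniform} is essentially due to Girard (see~\cite{Gi82,GR85}, and~\cite{Fr21} for a formalization of the first two levels). We include proofs because conventions vary.

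\begin{definition}\label{def:preptyx}
By recursion on $m\geq-1$ we define a category $\pt_m$ with a partial order on parallel morphisms and a set-valued functor $\tr$, called the trace. We write $\rng(f)$ for the range of $\tr(f)$. The category $\pt_{-1}$ has a single object $0$, with empty trace, and a single morphism. An object of $\pt_{m+1}$ is a functor $F:\pt_m\to\lo$ with the following properties:
\begin{enumerate}[label=(\roman*)]
\item It is monotone, i.\,e.~$f\leq g$ implies $F(f)\leq F(g)$.
\item Each $\sigma\in F(X)$ has a finite support $\supp(\sigma)\subseteq\tr(X)$ such that, for any $f:X'\to X$, the element $\sigma$ is a value of $F(f)$ if, and only if, $\supp(\sigma)\subseteq\rng(f)$.
\end{enumerate}
The morphisms of $\pt_{m+1}$ are the natural transformations, ordered componentwise. The set $\tr(F)$ consists of the pairs $(X,\sigma)$ with $\sigma\in F(X)$, modulo the equivalence relation generated by $(X,\sigma)\sim(X',F(f)(\sigma))$ for $f:X\to X'$. Objects of $\pt_m$ are called $m$-preptykes. An object is finite if its trace is finite.
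\end{definition}

We identify $\pt_0$ with $\lo$. The objects of $\pt_1$ are Girard's predilators. A \emph{subobject} of $F\in\pt_{m+1}$ is a family of suborders $F'(X)\subseteq F(X)$ that is invariant under $\sim$. For $m\geq0$ we form ordered sums in $\pt_m$ pointwise, and $0$ denotes the empty object. In $\pt_{-1}$ we put $0+0=0$. The inclusions into $X+Y$ are denoted by $\iota_0$ and $\iota_1$. We suppress the natural isomorphisms that make $+$ associative with unit~$0$. Note that
\begin{equation}\label{eq:left-right}
\iota_0\circ f\leq\iota_1\circ g\qquad\text{for all $f:A\to X$ and $g:A\to Y$.}
\end{equation}

\begin{lemma}\label{lem:normal-form}
The following holds for each $m\geq-1$:
\begin{enumerate}[label=(\alph*)]
\item For a morphism $f$ in $\pt_m$, the function $\tr(f)$ is injective and determines $f$. Subobjects correspond to subsets of the trace. If $f$ and $g$ have the same codomain, then $f$ factors through $g$ precisely if $\rng(f)\subseteq\rng(g)$.
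\item Finite objects of $\pt_m$ have no non-trivial automorphisms. They fall into countably many isomorphism types, for which we fix standard representatives. For finite $A$ and $A'$ there are, up to isomorphism, only finitely many pairs $f:A\to Z$ and $f':A'\to Z$ with $\rng(f)\cup\rng(f')=\tr(Z)$.
\item For $F\in\pt_{m+1}$, each $\sigma\in F(X)$ is uniquely of the form $F(f)(t)$, where $A$ is a standard finite object, $f:A\to X$, and $t\in F(A)$ has support $\tr(A)$. We have $\supp(\sigma)=\rng(f)$, and $\tr(F)$ can be identified with the set of these pairs $(A,t)$. Morphisms of $\pt_{m+1}$ preserve supports.
\end{enumerate}
\end{lemma}
\begin{proof}
Claims (a) and (b) are trivial for $m=-1$. Assuming them for $m$, we prove (c) for $m$ and then (a) and (b) for $m+1$.

By (a), the support of $\sigma$ is the least subset of $\tr(X)$ such that $\sigma$ comes from the corresponding subobject. As $F(f)$ is injective, it follows that the support of $F(f)(\sigma)$ is the image of $\supp(\sigma)$ under $\tr(f)$. So the subobject with trace $\supp(\sigma)$ yields the desired representation. In any two representations, the morphisms have the same range and thus differ by an isomorphism. The latter is an identity by (b). Since $F(g)(\sigma)$ is represented as $F(g\circ f)(t)$, the pairs $(A,t)$ correspond to the classes of $\sim$.

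Now consider $\nu:F\to F'$ and $\sigma\in F(X)$. Naturality gives $\supp(\nu(\sigma))\subseteq\supp(\sigma)$. Suppose that $a$ lies in the difference, so that $m\geq0$. Let $X'$ arise from $X$ by replacing each element of each order $X(Z)$ with two consecutive copies. Define $h_0,h_1:X\to X'$ so that $h_0$ always picks the first copy, while $h_1$ picks the second copy precisely on the class $a$. These morphisms agree on the subobject with trace $\supp(\nu(\sigma))$. Hence $F'(h_0)$ and $F'(h_1)$ agree on $\nu(\sigma)$, which gives $F(h_0)(\sigma)=F(h_1)(\sigma)$. But only the support of the right side contains the second copy of $a$. This proves (c).

It follows that $\tr(\nu)$ sends $(A,t)$ to $(A,\nu(t))$ and that $\nu(F(f)(t))=F'(f)(\nu(t))$. This yields (a) for $m+1$. In particular, an automorphism of a finite object has finite order. So all its components, being automorphisms of linear orders, are identities. A finite $F\in\pt_{m+1}$ is determined by a table that lists the objects $A$ with $(A,t)\in\tr(F)$ and compares $F(f)(t)$ with $F(f')(t')$ for all pairs $f,f'$ as in (b). This table is finite, by (b) for $m$. If $F$ is covered by two given finite objects, then the size of its trace and the objects $A$ are confined to finitely many possibilities. So only finitely many tables can occur.
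\end{proof}

For each fixed $m$, the lemma shows how preptykes are represented in second order arithmetic. Finite objects are coded by their tables. We tacitly replace them by their standard copies, along the unique isomorphism. An arbitrary $F\in\pt_{m+1}$ is coded by its restriction to the standard finite objects. The order $F(X)$ is recovered as the set of pairs $(t,f)$ from part (c), and two such pairs are compared in a finite subobject of $X$ that contains both supports. All defining conditions can be checked on finite arguments. So the notions of preptyx and morphism are arithmetical, and $F(X)$ is arithmetical in $F$ and $X$. Conversely, part (c) shows that an arithmetically defined functor with properties (i) and (ii) is naturally isomorphic to the one that is recovered from its restriction. All functors that we define will be arithmetical. With these conventions, the proof of Lemma~\ref{lem:normal-form} goes through in $\aca_0$.

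We record two further consequences of part (c). First, we have $f\leq g$ for $f,g:F\to F'$ as soon as $f(t)\leq g(t)$ holds for all $(A,t)\in\tr(F)$. Secondly, a chain of morphisms has a pointwise direct limit, which we regard as a union of subobjects.

\begin{definition}[$\aca_0$]
The object of $\pt_{-1}$ is good. An object $F\in\pt_{m+1}$ is good if $F(X)$ is well-founded for all good $X\in\pt_m$. Good objects of $\pt_m$ are called $m$-ptykes.
\end{definition}

Being an $m$-ptyx is a $\Pi^1_{m+1}$-property. It is inherited by the domain of a morphism from its codomain, and it is preserved under sums along well-orders. The $1$-ptykes are exactly the dilators, for which monotonicity is automatic~\cite[Proposition~2.3.10]{Gi81}.

\begin{lemma}[$\aca_0$]\label{lem:finite-good}
Every finite object of $\pt_m$ is good.
\end{lemma}
\begin{proof}
We use induction on $m$ in the metatheory. The claim is clear for $m\leq0$. Let $F\in\pt_{m+1}$ be finite and let $X\in\pt_m$ be good. A descending sequence in $F(X)$ has a subsequence of the form $F(f_0)(t),F(f_1)(t),\dots$ with a fixed $(A,t)\in\tr(F)$. For each $(Z,a)\in\tr(A)$ the finite object $Z$ is good, so that $X(Z)$ is well-founded. By Ramsey's theorem for pairs we find $i<j$ such that $f_i(a)\leq f_j(a)$ holds for all these finitely many $a$. Then $f_i\leq f_j$, and monotonicity yields a contradiction.
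\end{proof}

In a finite product of the categories $\pt_m$, the trace of a tuple is the disjoint union of the traces, while goodness and $\leq$ are defined componentwise. A functor $\Phi$ between two such products is \emph{uniform} if it is monotone and each $t\in\tr(\Phi(X))$ has a finite support $\supp(t)\subseteq\tr(X)$ with
\begin{equation*}
t\in\rng(\Phi(f))\quad\Leftrightarrow\quad\supp(t)\subseteq\rng(f)
\end{equation*}
for all $f:X'\to X$. Lemma~\ref{lem:normal-form}(c) and the subsequent remarks apply to all uniform functors with values in $\lo$, with the same proofs.

\begin{lemma}[$\aca_0$]\label{lem:uniform}
Projections, the sum and the evaluation $(F,X)\mapsto F(X)$ are uniform. So are tuples and compositions of uniform functors. If $(X,Y)\mapsto\Phi(X,Y)$ is a uniform functor into $\lo$, with $Y\in\pt_m$, then $X\mapsto\Phi(X,\cdot)$ is a uniform functor into $\pt_{m+1}$.
\end{lemma}
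\begin{proof}
Monotonicity is immediate, and so are the supports for projections, sums and tuples. Under evaluation, the support of $F(f)(t)$ consists of $(A,t)$ and $\rng(f)$. In a composition, take the union of the supports of the elements of the support. Finally, a trace element $(A,t)$ of $\Phi(X,\cdot)$ lies in the range of $\Phi(f,\cdot)$ precisely if $t$ is a value of $\Phi(f,\mathrm{id}_A)$. So the part of $\supp(t)$ that lies in $\tr(X)$ is its support.
\end{proof}

From now on we fix a number $n\geq1$. Unless we say otherwise, $X$ and $Y$ range over $\pt_{n-2}$, while $E,F,G$ and $H$ range over $\pt_{n-1}$. By the previous lemma, the following constructions are uniform in all their arguments.

\begin{definition}[$\aca_0$]
The shift of $G$ by $X$ is given by $G_X(Y)=G(X+Y)$. An $n$-operator is a uniform functor $Q:\pt_{n-2}\times\pt_{n-1}\to\lo$. It is good if $Q(X,G)$ is well-founded for all good $X$ and $G$. We put
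\begin{gather*}
Q^X[G](Y)=Q(X+Y,G_Y),\qquad Q[G]=Q^0[G],\\
(Q\circ S)(X,G)=Q(X,S^X[G]),\qquad I(X,G)=G(0).
\end{gather*}
\end{definition}

Unravelling the definition gives $I\circ Q=Q=Q\circ I$ and
\begin{equation*}
Q^X[G]_Y=Q^{X+Y}[G_Y],\qquad (Q\circ S)^X[G]=Q^X[S^X[G]].
\end{equation*}
So $\circ$ corresponds to the composition of the endofunctors $G\mapsto Q[G]$. If $Q$, $X$ and $G$ are good, then so are $G_X$ and $Q^X[G]$. For a subobject $G'\subseteq G$ we regard $Q(X,G')$ as a suborder of $Q(X,G)$. We call $G'$ an \emph{initial segment} if each $G'(Y)$ is an initial segment of $G(Y)$. Any element $g\in G(0)$ has a canonical image in every order $G(Y)$, and the predecessors of these images form an initial segment $G\rs g$. In particular, each $\sigma\in F(X)=F_X(0)$ determines an initial segment $F_X\rs\sigma$ of the shift.

\begin{definition}[$\aca_0$]\label{def:normal}
A normal $n$-operator is an $n$-operator $Q$ with a natural transformation $\mu^Q:I\Rightarrow Q$ such that the following holds for all $X$ and $G$:
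\begin{enumerate}[label=(N\arabic*)]
\item If $G'$ is an initial segment of $G$, then $Q(X,G')$ is an initial segment of $Q(X,G)$.
\item For $g\in G(0)$ we have $Q(X,G\rs g)=Q(X,G)\rs\mu^Q(g)$.
\end{enumerate}
A morphism of normal operators is a natural transformation $\nu:Q\Rightarrow S$ that satisfies $\nu\circ\mu^Q=\mu^S$.
\end{definition}

Since supports are finite, it is enough to check (N1) and (N2) on finite arguments. Hence normality is an arithmetical property.

\begin{example}
For $n=1$ we have $Q[G]=Q(G)$, and $\circ$ is ordinary composition. Condition (N2) is the definition of normality in~\cite{FR21}. It implies (N1) on this level: if $\rho\in Q(G')$ and $g\in G\setminus G'$, then $\rho<\mu^Q(g)$, so that $g$ cannot occur in the support of a predecessor of $\rho$. So the good normal $1$-operators are the normal dilators. For any $n$, a normal dilator $T$ gives rise to the good normal operator $(X,G)\mapsto T(G(0))$. Further examples are provided by Lemma~\ref{lem:flower}.
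\end{example}

A natural transformation $\nu:S\Rightarrow S'$ induces morphisms $S^X[G]\to S'^X[G]$ and hence a natural transformation $Q(\nu):Q\circ S\Rightarrow Q\circ S'$. For normal $Q$, the components of $\mu^Q$ at the arguments $(X,S^X[G])$ form a natural transformation $S\Rightarrow Q\circ S$, which we also denote by $\mu^Q$. Naturality gives
\begin{equation}\label{eq:mu-natural}
Q(\nu)\circ\mu^Q=\mu^Q\circ\nu.
\end{equation}

\begin{lemma}[$\aca_0$]\label{lem:compose}
If $Q$ and $S$ are normal, then so is $Q\circ S$, with $\mu^{Q\circ S}=\mu^Q\circ\mu^S$.
\end{lemma}
\begin{proof}
If $G'$ is an initial segment of $G$, then $G'_Y$ is one of $G_Y$. By (N1) for $S$, it follows that $S^X[G']$ is an initial segment of $S^X[G]$. Now apply (N1) for $Q$. Concerning (N2), let $g'$ be the image of $g\in G(0)$ in $G(Y)=G_Y(0)$. Then $(G\rs g)_Y$ is equal to $G_Y\rs g'$, so that we get
\begin{equation*}
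S^X[G\rs g](Y)=S(X+Y,G_Y)\rs\mu^S(g').
\end{equation*}
By naturality, $\mu^S(g')$ is the image of $\mu^S(g)\in S^X[G](0)$ in $S^X[G](Y)$. Hence we have $S^X[G\rs g]=S^X[G]\rs\mu^S(g)$, and (N2) for $Q$ completes the proof.
\end{proof}

We can now extend the central definitions of~\cite{FR21} to all levels.

\begin{definition}[$\aca_0$]\label{def:derivative}
An upper derivative of a normal operator $Q$ is a normal operator $S$ with a morphism $\xi:Q\circ S\Rightarrow S$ of normal operators. It is a derivative if, for any upper derivative $(S',\xi')$, there is a unique morphism $\nu:S\Rightarrow S'$ of normal operators with $\nu\circ\xi=\xi'\circ Q(\nu)$.
\end{definition}

Given an upper derivative $(S,\xi)$ and any $F$, let us put $E=S[F]$. The components of $\mu^S$, $\mu^Q$ and $\xi$ yield morphisms
\begin{equation}\label{eq:fixed-points}
F\xrightarrow{\ \eta\ }E\xrightarrow{\ \mu^Q\ }Q[E]\xrightarrow{\ \xi\ }E\qquad\text{with}\qquad\xi\circ\mu^Q\circ\eta=\eta.
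\end{equation}
Thus each $\sigma\in F(X)$ is the index of a fixed point $\eta(\sigma)\in E(X)$ of the map $\xi\circ\mu^Q$.

\section{From upper derivatives to dependent choice and bar induction}\label{sect:reversal}

In this section we prove the implications (2)$\Rightarrow$(3) and (2$'$)$\Rightarrow$(3$'$).

\begin{summary}
We first express $\Pi^1_n$-statements by the well-foundedness of trees that search for morphisms. Then we consider a family of such trees $\mathcal T_\sigma(X)$, indexed by the elements of a ptyx $F$. Assume that each branch of $\mathcal T_\sigma(X)$ continuously produces an object that is not good and embeds into the part of the family below~$\sigma$. In this situation, Theorem~\ref{thm:embedding} provides a good normal operator such that the entire family embeds into any $E$ as in~\eqref{eq:fixed-points}. Bar induction and dependent choice are obtained from two particular families.
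\end{summary}

To define trees that search for morphisms we need to order the latter. Consider a finite $A\in\pt_m$ and distinct $f,f':A\to X$. Let $(Z,t)$ be the element of $\tr(A)$ with least code at which they differ. We write $f\prec f'$ if $f(t)<f'(t)$ holds in $X(Z)$. This linear order is preserved under composition with any $g:X\to X'$, and $g\leq g'$ implies $g\circ f\preceq g'\circ f$. If $X$ is good, then $\prec$ is well-founded, since the finitely many orders $X(Z)$ are well-founded by Lemma~\ref{lem:finite-good}.

In the next definition and lemma, $X$ ranges over some finite product of the categories $\pt_m$, and $F$ is a uniform functor from this product to $\lo$. A \emph{move} over $X$ is a finite tuple whose entries are natural numbers or morphisms from finite objects into components of $X$. A morphism $f:X\to X'$ acts on moves by composition, leaving the numbers unchanged. We write $f\cdot s$ for its action on a sequence $s$ of moves.

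\begin{definition}[$\aca_0$]\label{def:search}
A search family over $F$ assigns to each $X$ and $\sigma\in F(X)$ a tree $\mathcal T_\sigma(X)$ of finite sequences of moves over $X$, such that the following holds:
\begin{enumerate}[label=(\roman*)]
\item For $f:X\to X'$ we have $s\in\mathcal T_\sigma(X)$ if, and only if, $f\cdot s\in\mathcal T_{F(f)(\sigma)}(X')$.
\item Two distinct moves that can follow the same node have equal length. At the first place where they differ, they contain two numbers or two morphisms with the same domain.
\end{enumerate}
We compare such moves lexicographically, using $\prec$ for morphisms. The tree $\mathcal T_\sigma(X)$ carries the resulting Kleene-Brouwer order, in which proper extensions are smaller. We write $\Sigma\mathcal T(X)$ for the set of pairs $(\sigma,s)$ with $s\in\mathcal T_\sigma(X)$, ordered lexicographically. If $F$ is constant with one element, we omit $\sigma$ and speak of a search tree.
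\end{definition}

By (i), a search family is determined by its restriction to finite arguments, so that it can be coded by a set.

\begin{lemma}[$\aca_0$]\label{lem:search}
For any search family, $\Sigma\mathcal T$ is a uniform functor. If $X$ is good, then $\mathcal T_\sigma(X)$ is well-founded precisely if it has no infinite branch.
\end{lemma}
\begin{proof}
The map $(\sigma,s)\mapsto(F(f)(\sigma),f\cdot s)$ is order preserving. The support of $(\sigma,s)$ is the union of $\supp(\sigma)$ and the ranges of all morphisms in $s$, by (i) and Lemma~\ref{lem:normal-form}(a). For $f\leq g$ we have $F(f)(\sigma)\leq F(g)(\sigma)$. In case of equality, $f\cdot s$ and $g\cdot s$ lie in the same tree and have the same length, and each entry of the first is at most the corresponding entry of the second. This gives monotonicity.Now let $X$ be good. The moves that can follow a given node are well-ordered, since the entries of a descending sequence of moves would become constant one after the other. Consider a descending sequence in $\mathcal T_\sigma(X)$. By arithmetical induction on~$i$, almost all its terms have an $i$-th move, and this move is eventually constant. The eventual values form a branch. Conversely, any branch is a descending sequence.
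\end{proof}

Let us turn to normal forms for $\Sigma^1_n$-formulas. The letters $U,V,W$ now range over functions $\mathbb N\to\mathbb N$, and $U[\ell]$ is the sequence of the first $\ell$ values. We extend a bijective pairing of numbers to functions and sequences, pointwise.

\begin{definition}[$\aca_0$]\label{def:system}
An $n$-system consists of a non-empty tree $\mathcal S$ of pairs $(u,v)$ of number sequences with equal length, and of finite objects $A_{u,v}\in\pt_{n-2}$ with compatible inclusions along extensions in $\mathcal S$. We require that the root is assigned the object $0$. For a branch $(U,V)$ of $\mathcal S$ we write $A_{U,V}$ for the union of the objects along this branch. The notation $U\rightsquigarrow V$ means that $(U,V)$ is a branch and that $A_{U,V}$ is good.

A row for $U$ over $Y$ is a pair $(v,f)$ with $(U[\ell],v)\in\mathcal S$ and $f:A_{U[\ell],v}\to Y$. We identify it with the sequence of length $\ell$ whose $j$-th move consists of $v(j)$ and the restriction of $f$ to $A_{U[j+1],v[j+1]}$. The rows form a search tree $B_U\in\pt_{n-1}$. For an initial part $u$ of $U$, let $B_u\subseteq B_U$ consist of the rows $(v,f)$ such that the length and all entries of $v$ are smaller than $\len(u)$.
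\end{definition}

The trace elements of $B_U$ correspond to the sequences $v$. Hence $B_u$ is finite. It depends on $u$ only, and $B_U$ is the union of the objects $B_{U[\ell]}$.

\begin{proposition}[$\aca_0$]\label{prop:systems}
\begin{enumerate}[label=(\alph*)]
\item The object $B_U$ is good if, and only if, there is no $V$ with $U\rightsquigarrow V$. If there is such a $V$, then $B_U(A_{U,V})$ has a branch.
\item For each $\Sigma^1_n$-formula $\varphi(U)$ and any values of its parameters, there is an $n$-system such that $\varphi(U)\leftrightarrow\exists_V\,U\rightsquigarrow V$ holds for all $U$.
\end{enumerate}
\end{proposition}
\begin{proof}
A branch of $B_U(Y)$ amounts to a branch $(U,V)$ of $\mathcal S$ together with a morphism $A_{U,V}\to Y$. If $Y$ is good, this gives $U\rightsquigarrow V$. Conversely, $U\rightsquigarrow V$ yields a branch for the good object $Y=A_{U,V}$. So (a) follows from Lemma~\ref{lem:search}.

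We prove (b) by induction on $n$ in the metatheory. For $n=1$ all objects $A_{u,v}$ are trivial, and the claim is Kleene's normal form theorem~\cite[Lemma~V.1.4]{Si09}. A $\Sigma^1_{n+1}$-formula can be written as $\exists_V\neg\chi(\langle U,V\rangle)$ with a $\Sigma^1_n$-formula $\chi$. Take an $n$-system for $\chi$. By (a) we have $\neg\chi(W)$ precisely if $B_W$ is good. So the desired $(n+1)$-system consists of all pairs $(u,v)$ and the objects $B_{\langle u,v\rangle}$.
\end{proof}

The next construction turns any operator into a normal one. We write $Z^\bot$ for the extension of an order $Z$ by a new least element $\bot$.

\begin{lemma}[$\aca_0$]\label{lem:flower}
For any $n$-operator $R$, we get a normal $n$-operator $Q$ by setting
\begin{equation*}
Q(X,G)=\sum_{g\in G(0)}R(X,G\rs g)^\bot\qquad\text{and}\qquad\mu^Q(g)=\langle g,\bot\rangle.
\end{equation*}
If $R$ is good, then so is $Q$.
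\end{lemma}
\begin{proof}
A morphism $\nu:G'\to G$ restricts to $\nu_g:G'\rs g\to G\rs\nu(g)$. We let $(f,\nu)$ send $\langle g,r\rangle$ to $\langle\nu(g),R(f,\nu_g)(r)\rangle$, where $\bot$ is left fixed. The range of $\nu_g$ is the intersection of $\rng(\nu)$ with the trace of $G\rs\nu(g)$. Hence the support of $\langle g,r\rangle$ consists of $\supp(r)$ and the trace element $(0,g)$. If $\nu\leq\nu'$, then we have $\nu(g)<\nu'(g)$, or else $\nu(g)=\nu'(g)$ and $\nu_g\leq\nu'_g$. So $Q$ inherits monotonicity from $R$.

For an initial segment $G'\subseteq G$ and $g\in G'(0)$ we have $G'\rs g=G\rs g$. Thus $Q(X,G')$ consists of the entire summands with index in $G'(0)$. This yields (N1) and (N2). If $R$, $X$ and $G$ are good, then $Q(X,G)$ is a well-ordered sum of well-orders.
\end{proof}

We now describe the families of trees to which our argument applies.

\begin{definition}[$\aca_0$]\label{def:reduction}
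Let $\mathcal T$ be a search family over $F\in\pt_{n-1}$, and put $H=\Sigma\mathcal T$. A reduction for $\mathcal T$ assigns to each $X$ and $(\sigma,s)\in H(X)$ a finite object $N_{\sigma,s}\in\pt_{n-1}$ and a morphism $e_{\sigma,s}:N_{\sigma,s}\to H_X$, such that the following holds:
\begin{enumerate}[label=(R\arabic*)]
\item If $s$ is empty, then $N_{\sigma,s}=0$. If $s'$ extends $s$, then $N_{\sigma,s}$ is a subobject of $N_{\sigma,s'}$ and $e_{\sigma,s'}$ extends $e_{\sigma,s}$.
\item Replacing $(\sigma,s)$ by its image under $f:X\to X'$ does not change $N_{\sigma,s}$ or the inclusions in (R1). It composes $e_{\sigma,s}$ with the induced morphism $H_X\to H_{X'}$.
\item Each value $(\tau,t)\in H(X+Y)$ of $e_{\sigma,s}$ satisfies $\tau<F(\iota_0)(\sigma)$ and $\len(t)<\len(s)$.
\item If $X$ is good and $s_0,s_1,\dots$ are the nodes on an infinite branch of $\mathcal T_\sigma(X)$, then $\bigcup_iN_{\sigma,s_i}$ is not good.
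\end{enumerate}
\end{definition}

\begin{theorem}[$\aca_0$]\label{thm:embedding}
Let $\mathcal T$ be a search family over a good $F\in\pt_{n-1}$, and assume that it has a reduction. Then there is a good normal $n$-operator $Q$ with the following property: for any $E$ with morphisms $\eta$ and $\xi$ as in~\eqref{eq:fixed-points}, there is a morphism $J:\Sigma\mathcal T\to E$.
\end{theorem}
\begin{proof}
For $\sigma\in F(X)$, let $\mathcal R_\sigma(X,G)$ consist of the pairs $(s,e)$ with $s\in\mathcal T_\sigma(X)$ and $e:N_{\sigma,s}\to G$. We view $(s,e)$ as a sequence of length $\len(s)$. Its $i$-th move is the $i$-th move of $s$, followed by the restriction of $e$ to $N_{\sigma,s[i+1]}$. By (R1) and (R2), this defines a search family over $(X,G)\mapsto F(X)$. So $R=\Sigma\mathcal R$ is an $n$-operator.

Assume that $X$ and $G$ are good. A branch of $\mathcal R_\sigma(X,G)$ would give a branch $s_0,s_1,\dots$ of $\mathcal T_\sigma(X)$ and a morphism $\bigcup_iN_{\sigma,s_i}\to G$, against (R4). As $F(X)$ is well-founded, Lemma~\ref{lem:search} shows that $R$ is good. Let $Q$ be the good normal operator that Lemma~\ref{lem:flower} associates with $R$.

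Write $H=\Sigma\mathcal T$ and consider $E$, $\eta$ and $\xi$ as in the theorem. For $(\sigma,s)\in H(X)$ we want to put
\begin{equation}\label{eq:J}
J(\sigma,s)=\xi\bigl(\bigl\langle\eta(\sigma),(\sigma,(s,J^X\circ e_{\sigma,s}))\bigr\rangle\bigr),
\end{equation}
where $J^X:H_X\to E_X$ is the shift of $J$. It suffices to do so for finite $X$. The morphism $J^X\circ e_{\sigma,s}$ is determined by the values of $J$ on the images of the finitely many trace elements of $N_{\sigma,s}$. By (R3), these images have second components that are shorter than $s$. Thus~\eqref{eq:J} is a finitely branching recursion of depth at most $\len(s)$. Each value is certified by a finite computation with arithmetical steps, so that $J$ exists as a partial function.

Let $H^d\subseteq H$ be the subobject of all $(\sigma,s)$ with $\len(s)<d$. By arithmetical induction on $d$ we show that $J$ is defined on $H^d$, that it is a morphism $H^d\to E$, and that
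\begin{equation}\label{eq:J-bound}
\sigma<\sigma'\quad\Rightarrow\quad J(\sigma,s)<\eta(\sigma')
\end{equation}
holds for $(\sigma,s)\in H^d(X)$ and $\sigma'\in F(X)$. For $d=0$ there is nothing to show.

In the induction step, consider $(\sigma,s)\in H^{d+1}(X)$. By (R3) and the induction hypothesis, $J^X\circ e_{\sigma,s}$ is a morphism from $N_{\sigma,s}$ into $E_X\rs\eta(\sigma)$. So the argument of $\xi$ in~\eqref{eq:J} lies in $Q(X,E_X)=Q[E](X)$, and $J(\sigma,s)$ is defined. Naturality follows from (R2) and the naturality of $\eta$, of $\xi$ and of $J$ on $H^d$. For $\sigma<\sigma'$, the argument of $\xi$ lies below $\langle\eta(\sigma'),\bot\rangle=\mu^Q(\eta(\sigma'))$. So~\eqref{eq:J-bound} follows from $\xi\circ\mu^Q\circ\eta=\eta$.

It remains to show that $J$ preserves an inequality $(\sigma,s)<(\sigma',s')$ in $H^{d+1}(X)$. If $\sigma<\sigma'$, this holds because of $\eta(\sigma)<\eta(\sigma')$. Now assume $\sigma=\sigma'$. If $s$ properly extends $s'$, then $(s,J^X\circ e_{\sigma,s})$ properly extends $(s',J^X\circ e_{\sigma,s'})$, by (R1). Otherwise $s$ and $s'$ first differ in some move $i$. By (R1), the two nodes of $\mathcal R_\sigma$ agree before move~$i$. Their $i$-th moves begin with those of $s$ and $s'$, which decide the comparison. In either case we get $J(\sigma,s)<J(\sigma,s')$, since $\xi$ is order preserving.
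\end{proof}

The first application establishes (2$'$)$\Rightarrow$(3$'$).

\begin{corollary}[$\aca_0$]\label{cor:to-bi}
Assume that each good normal $n$-operator has an upper derivative $S$ such that $S[\alpha]$ is good for all well-orders $\alpha$. Then $\bi{n}$ holds.
\end{corollary}
\begin{proof}
Let $\psi(a)$ be a $\Pi^1_n$-formula that is progressive along a well-order $\alpha$ with field contained in $\mathbb N$. Apply Proposition~\ref{prop:systems} to the formula $\neg\psi(U(0))$. Let $\mathcal T_a$ be the search tree $B_U$ for the constant function $U$ with value $a$. Then $\psi(a)$ holds precisely if $\mathcal T_a$ is good. These trees form a search family over the constant ptyx $\alpha$. We put $H=\Sigma\mathcal T$ and define a reduction.

Given $(a,s)\in H(X)$, let $N_{a,s}\subseteq H$ consist of the pairs $(b,t)$ such that $b<_\alpha a$, the number $b$ is smaller than $\len(s)$, and $t$ lies in $B_u$ for the constant sequence $u$ with value $b$ and length $\len(s)$. Let $e_{a,s}$ be the restriction of the morphism $H\to H_X$ that is induced by $\iota_1$. Conditions (R1) to (R3) are immediate. If $\mathcal T_a(X)$ has a branch for a good $X$, then $\psi(a)$ fails. By progressiveness, $\mathcal T_b$ fails to be good for some $b<_\alpha a$. Since the union in (R4) contains a copy of $\mathcal T_b$, it is not good.

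Take $Q$ from Theorem~\ref{thm:embedding} and an upper derivative $S$ as in the assumption. We get a morphism from $H$ into the good object $S[\alpha]$. Hence all $\mathcal T_a$ are good, which means that $\psi$ holds on all of $\alpha$.
\end{proof}

For the implication (2)$\Rightarrow$(3) we need a non-constant index $F$.

\begin{theorem}[$\aca_0$]\label{thm:to-dc}
If each good normal $n$-operator has a good upper derivative, then $\dc{n}$ holds.
\end{theorem}
\begin{proof}
Let $\varphi$ be a $\Sigma^1_n$-formula with $\forall_U\exists_V\varphi(U,V)$, where functions stand for their sets of zeros. Proposition~\ref{prop:systems} gives an $n$-system such that $\varphi(U,V)$ is equivalent to $\exists_W\langle U,V\rangle\rightsquigarrow W$. By regrouping the components we obtain a second $n$-system, in which $\langle U,U'\rangle\rightsquigarrow\langle V,W\rangle$ holds precisely if $\langle U,V\rangle\rightsquigarrow W$ holds in the first one. We work with the second system from now on. Every function has a successor with respect to $\rightsquigarrow$, and the first components of a chain for $\rightsquigarrow$ form a chain for $\varphi$. Aiming at a contradiction, we may thus assume that some $V_0$ does not begin an infinite chain $V_0\rightsquigarrow V_1\rightsquigarrow\cdots$.

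For $k\leq\ell$, a \emph{$k\times\ell$-matrix} over $X$ is a tuple of $k$ rows $(v_i,f_i)$ of length $\ell$, where
\begin{equation*}
v_0=V_0[\ell],\qquad(v_{i-1},v_i)\in\mathcal S,\qquad f_i:A_{v_{i-1},v_i}\to X\qquad\text{for $1\leq i\leq k$.}
\end{equation*}
We regard $\ell$ as part of the data, also when $k=0$. Position $(i,j)$ of the matrix contains the $j$-th move of the $i$-th row, for $j<\ell$. The domain of the morphism in this position is determined by the numbers in the positions $(i',j')$ with $i'\leq i$ and $j'\leq j$. So we satisfy condition (ii) of Definition~\ref{def:search} if we read matrices in an order that extends the product order on positions.

Let $F(X)$ be the search tree of all square matrices over $X$. Here a $k\times k$-matrix is a sequence of $k$ moves, the last of which concatenates the contents of the positions
\begin{equation*}
(1,k-1),\ \dots,\ (k-1,k-1),\ (k,0),\ \dots,\ (k,k-1).
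\end{equation*}
A branch of $F(X)$ provides functions $V_1,V_2,\dots$ such that each $(V_{i-1},V_i)$ is a branch of $\mathcal S$, together with morphisms $A_{V_{i-1},V_i}\to X$. For good $X$ this would be an infinite chain. Hence $F$ is good, by Lemma~\ref{lem:search}.

For a $k\times k$-matrix $\sigma\in F(X)$, let $\mathcal T_\sigma(X)$ consist of the $k\times\ell$-matrices that extend~$\sigma$. Each of them is viewed as the sequence of its last $\ell-k$ columns, read from top to bottom. This is a search family over $F$. We can identify $H(X)=\Sigma\mathcal T(X)$ with the set of all matrices over $X$.

To define a reduction, let $(\sigma,s)$ be a $k\times\ell$-matrix $M$ over $X$, with sequences $v_0,\dots,v_k$ as above. Let $N_{\sigma,s}$ be the subobject of $B_{v_k}$ that consists of the rows of length greater than $k$. Consider a row $b\in N_{\sigma,s}(Y)$, of length $\ell'$ with $k<\ell'<\ell$. We define $e_{\sigma,s}(b)$ as the following $(k+1)\times\ell'$-matrix over $X+Y$: cut $M$ down to its first $\ell'$ columns, apply $\iota_0$, and add $\iota_1\cdot b$ as the last row.

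This map is natural in $Y$. To see that it preserves the order, consider rows $b<b'$. If $b$ properly extends $b'$, then the two matrices have the same square part and the first properly extends the second. Otherwise $b$ and $b'$ first differ in some move $j$. In the columns that both matrices possess, their first $k$ rows agree. So for $j\leq k$ the square parts first differ in position $(k+1,j)$. For $j>k$ the square parts agree, and the remaining columns first differ in that position. In both cases the comparison is the one between the $j$-th moves of $b$ and $b'$, as required.

Conditions (R1) and (R2) hold by construction. The square part of $e_{\sigma,s}(b)$ properly extends $\iota_0\cdot\sigma$ and is thus smaller in $F(X+Y)$. Together with $\ell'-(k+1)<\ell-k$ this gives (R3). Along a branch of $\mathcal T_\sigma(X)$, the sequences $v_k$ converge to a function~$U$. The union in (R4) consists of all rows of $B_U$ with length greater than $k$. As $U$ has a successor, Proposition~\ref{prop:systems}(a) shows that this object is not good.

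Now take $Q$ from Theorem~\ref{thm:embedding} and a good upper derivative $S$ of $Q$. We obtain a morphism from $H$ into the good object $S[F]$, so that $H$ is good. However, the $0\times\ell$-matrices for $\ell\in\mathbb N$ form a descending sequence in $H(0)$.
\end{proof}

\section{Constructing the derivative}\label{sect:construction}

Recall that $\aca_0^+$ extends $\aca_0$ by the existence of $\omega$-jumps. Equivalently, it allows us to iterate arithmetical operations along $\mathbb N$. This suffices for the following version of Aczel's construction.

\begin{definition}[$\aca_0^+$]\label{def:partial}
Given a normal $n$-operator $Q$, we define operators $S_k$ and natural transformations $j_k:S_k\Rightarrow S_{k+1}$ by
\begin{equation*}
S_0=I,\qquad S_{k+1}=Q\circ S_k,\qquad j_0=\mu^Q,\qquad j_{k+1}=Q(j_k).
\end{equation*}
Let $\partial Q$ be the direct limit of this chain, with inclusions $i_k:S_k\Rightarrow\partial Q$. We put $\mu^{\partial Q}=i_0$.
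\end{definition}

The transformations $j_k$ preserve supports, so that $\partial Q$ is an operator. The last claim of the next theorem confirms that it enumerates all fixed points.

\begin{theorem}[$\aca_0^+$]\label{thm:partial}
For any normal $n$-operator $Q$, the operator $\partial Q$ is normal. There is a natural isomorphism $\xi:Q\circ\partial Q\Rightarrow\partial Q$ with $\xi\circ Q(i_k)=i_{k+1}$ for all $k$, and $(\partial Q,\xi)$ is a derivative of $Q$. The fixed points of $\xi\circ\mu^Q$ are exactly the values of~$\mu^{\partial Q}$.
\end{theorem}
\begin{proof}
All inductions in this proof are arithmetical. The operator $I$ is normal, with the identity as $\mu^I$. By Lemma~\ref{lem:compose} all $S_k$ are normal. We have $j_k\circ\mu^{S_k}=\mu^{S_{k+1}}$, which is clear for $k=0$ and follows inductively from
\begin{equation*}
j_{k+1}\circ\mu^{S_{k+1}}=Q(j_k)\circ\mu^Q\circ\mu^{S_k}=\mu^Q\circ j_k\circ\mu^{S_k},
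\end{equation*}
where we have used~\eqref{eq:mu-natural}. Hence $i_k\circ\mu^{S_k}=\mu^{\partial Q}$. For a subobject $G'\subseteq G$, an element of $S_k(X,G)$ lies in $S_k(X,G')$ precisely if its image under $i_k$ lies in $\partial Q(X,G')$, because $i_k$ preserves supports. As any two elements of $\partial Q(X,G)$ come from a common $S_k(X,G)$, conditions (N1) and (N2) pass to the limit.

The object $(\partial Q)^X[G]$ is the union of its subobjects $S_k^X[G]$. Since supports are finite, $Q\circ\partial Q$ is the union of the operators $Q\circ S_k=S_{k+1}$ along the maps $Q(j_k)=j_{k+1}$. This yields the isomorphism $\xi$. It is a morphism of normal operators, because
\begin{equation*}
\xi\circ\mu^Q\circ i_0=\xi\circ Q(i_0)\circ\mu^Q=i_1\circ j_0=i_0.
\end{equation*}

Given another upper derivative $(S,\xi')$, define $\nu_k:S_k\Rightarrow S$ by $\nu_0=\mu^S$ and $\nu_{k+1}=\xi'\circ Q(\nu_k)$. We get
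\begin{equation*}
\nu_1\circ j_0=\xi'\circ Q(\mu^S)\circ\mu^Q=\xi'\circ\mu^Q\circ\mu^S=\nu_0.
\end{equation*}
In view of $\nu_{k+2}\circ j_{k+1}=\xi'\circ Q(\nu_{k+1}\circ j_k)$, induction gives $\nu_{k+1}\circ j_k=\nu_k$ for all~$k$. So there is a $\nu:\partial Q\Rightarrow S$ with $\nu\circ i_k=\nu_k$. It satisfies $\nu\circ\mu^{\partial Q}=\mu^S$. We also have $\nu\circ\xi=\xi'\circ Q(\nu)$, since composing either side with $Q(i_k)$ gives $\nu_{k+1}$. Conversely, these two equations imply $\nu\circ i_k=\nu_k$ by induction, so that $\nu$ is unique.

We have already seen that the values of $i_0$ are fixed by $\xi\circ\mu^Q$. Now let $z\in\partial Q(X,G)$ be a fixed point that is a value of $i_{k+1}=\xi\circ Q(i_k)$. As $\xi$ is injective, $\mu^Q(z)$ lies in $Q(X,S_k^X[G])$. Since $\mu^Q$ preserves supports, $z$ lies in $S_k^X[G](0)$, i.\,e.~it is a value of $i_k$. By descent on $k$ it is a value of $i_0$.
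\end{proof}

\section{From dependent choice and bar induction\\ to preservation of well-foundedness}\label{sect:wf}

The union of a chain of well-orders need not be well-founded, but a union of well-founded initial segments always is. To show that $\partial Q$ is good we will therefore cover its values by good initial segments. The following lemma supplies the first one. It is here that we need the monotonicity of our functors.

\begin{lemma}[$\aca_0$]\label{lem:closure}
Let $C$ be a subobject of $G\in\pt_{n-1}$. Assume that $G(Y)\rs c$ is well-founded for all good $Y$ and all $c\in C(Y)$. Then $C$ is contained in a good initial segment of $G$.
\end{lemma}
\begin{proof}
Let $D\subseteq G$ be the subobject whose trace consists of all $(A,t)\in\tr(G)$ such that $G(f)(t)\leq c$ holds for some finite $Y'$, some $f:A\to Y'$ and some $c\in C(Y')$. Clearly $D$ contains $C$. Consider an element $d=G(h)(t)\in D(Y)$ with $h:A\to Y$, and pick $Y'$, $f$ and $c$ as above. By~\eqref{eq:left-right} and monotonicity we get
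\begin{equation*}
G(\iota_0)(d)=G(\iota_0\circ h)(t)\leq G(\iota_1\circ f)(t)\leq G(\iota_1)(c)=:c'\in C(Y+Y').
\end{equation*}
For any $d'<d$ we thus have $G(\iota_0)(d')<c'$. This inequality comes from a finite subobject of $Y+Y'$, so that $d'$ lies in $D(Y)$. Hence $D$ is an initial segment. If $Y$ is good, then so is $Y+Y'$, by Lemma~\ref{lem:finite-good}. In this case $G(\iota_0)$ embeds $D(Y)\rs d$ into the well-order $G(Y+Y')\rs c'$. As $d$ was arbitrary, $D(Y)$ is well-founded.
\end{proof}

The next result is the induction step in both of our well-foundedness proofs.

\begin{proposition}[$\aca_0^+$ with $\Pi^1_n$-induction along $\mathbb N$]\label{prop:step}
Let $Q$ be a good normal $n$-operator. For $F\in\pt_{n-1}$ put $E=\partial Q[F]$, with $\eta:F\to E$ as in~\eqref{eq:fixed-points}. Consider a good $X$ and an initial segment $K$ of $F_X$. If $E(X+Y)\rs\eta(\tau)$ is well-founded for all good $Y$ and all $\tau\in K(Y)$, then $\partial Q(X,K)$ is well-founded.
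\end{proposition}
\begin{proof}
We have $E_X=(\partial Q)^X[F_X]$, and Theorem~\ref{thm:partial} provides an isomorphism $\xi:Q^X[E_X]\to E_X$. For a subobject $D\subseteq E_X$, let $\Gamma(D)\subseteq E_X$ be the image of $Q^X[D]$ under $\xi$. The operation $\Gamma$ preserves inclusions. It preserves goodness, because $Q$ and $X$ are good. It also preserves initial segments, by (N1) and because $\xi$ is surjective.

Let $C_k\subseteq E_X$ be the image of $S_k^X[K]$ under $i_k$. Then $C_0$ is the image of $K$ under~$\eta$. In view of $S_{k+1}^X[K]=Q^X[S_k^X[K]]$ and $i_{k+1}=\xi\circ Q(i_k)$ we have $C_{k+1}=\Gamma(C_k)$. By our assumption and Lemma~\ref{lem:closure}, there is a good initial segment $D_0$ of $E_X$ that contains $C_0$. Put $D_{k+1}=\Gamma(D_k)$. Arithmetical induction shows that $D_k$ is an initial segment which contains $C_k$. By $\Pi^1_n$-induction, each $D_k$ is good. So
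\begin{equation*}
\partial Q(X,K)=\bigcup_kC_k(0)\subseteq\bigcup_kD_k(0)
\end{equation*}
is contained in a union of well-founded initial segments of $E(X)$.
\end{proof}

We will apply the proposition in two cases. For $\sigma\in F(X)$, condition (N2) for $\partial Q$ and the definition of $E$ give
\begin{equation}\label{eq:two-cases}
\partial Q(X,F_X\rs\sigma)=E(X)\rs\eta(\sigma)\qquad\text{and}\qquad\partial Q(X,F_X)=E(X).
\end{equation}
Let us also recall some standard consequences of dependent choice.

\begin{lemma}[$\aca_0+\dc{n}$]\label{lem:dc}
The theory $\aca_0^+$ and the principle $\bi{n}$ are available. Furthermore, let $\theta$ and $\varphi$ be $\Sigma^1_n$-formulas such that each $U$ with $\theta(U)$ admits a $V$ with $\theta(V)\land\varphi(U,V)$. Then each $U$ with $\theta(U)$ begins an infinite chain for $\varphi$ in which all terms satisfy $\theta$.
\end{lemma}
\begin{proof}
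Dependent choice allows us to iterate the Turing jump. We prove the other claims by induction on $n$ in the metatheory. By including a witness in $U$, we may assume that $\theta$ is $\Pi^1_{n-1}$ (arithmetical if $n=1$). Apply $\dc{n}$ to the formula $\theta(U)\to\theta(V)\land\varphi(U,V)$. All terms of the resulting sequence satisfy $\theta$, by $\Pi^1_{n-1}$-induction. Finally, if a progressive $\Pi^1_n$-formula had a counterexample in some well-order, then the claim just proved would give a descending sequence of counterexamples.
\end{proof}

\begin{theorem}[$\aca_0+\dc{n}$]\label{thm:from-dc}
If $Q$ is a good normal $n$-operator, then so is~$\partial Q$.
\end{theorem}
\begin{proof}
Let $F$ be good and put $E=\partial Q[F]$. Call $(X,\sigma)$ a counterexample if $X$ is good, $\sigma\in F(X)$, and $E(X)\rs\eta(\sigma)$ is ill-founded. This is a $\Sigma^1_n$-property. Given a counterexample, apply Proposition~\ref{prop:step} to $K=F_X\rs\sigma$. In view of~\eqref{eq:two-cases} we find a counterexample $(X+Y,\tau)$ with $\tau<F(\iota_0)(\sigma)$. So if there is any counterexample, Lemma~\ref{lem:dc} yields a sequence of counterexamples $(X_k,\sigma_k)$ with
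\begin{equation*}
X_{k+1}=X_k+Y_k\qquad\text{and}\qquad\sigma_{k+1}<F(\iota_0)(\sigma_k).
\end{equation*}
The sum $X_\infty=X_0+Y_0+Y_1+\dots$ is good, since all its summands are. The images of the $\sigma_k$ form a descending sequence in $F(X_\infty)$, which is impossible.

So there are no counterexamples. For good $X$ we can now apply Proposition~\ref{prop:step} to $K=F_X$, to see that $\partial Q(X,F_X)$ is well-founded. The inclusions $\iota_1$ induce a morphism $F\to F_X$. Hence $\partial Q(X,F)$ is well-founded as well.
\end{proof}

For constant indices the argument needs bar induction only. Note that $\bi{n}$ implies $\dc{1}$ by~\cite{Si82}, so that $\aca_0^+$ is available.

\begin{theorem}[$\aca_0+\bi{n}$]\label{thm:from-bi}
If $Q$ is a good normal $n$-operator, then $\partial Q[\alpha]$ is good for each well-order $\alpha$.
\end{theorem}
\begin{proof}
Put $E=\partial Q[\alpha]$, and note that all shifts of the constant ptyx $\alpha$ are equal to~$\alpha$. For $a\in\alpha$, let $\psi(a)$ say that $E(X)\rs\eta(a)$ is well-founded for all good $X$. This is a $\Pi^1_n$-formula. It is progressive along $\alpha$, by Proposition~\ref{prop:step} for $K=\alpha\rs a$ and~\eqref{eq:two-cases}. So it holds on all of $\alpha$. Another application of the proposition, with $K=\alpha$, shows that $E(X)$ is well-founded for each good $X$.
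\end{proof}

We can now put the pieces together.

\begin{theorem}[$\aca_0$]\label{thm:main-dc}
For each fixed $n\geq1$ the following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item Every good normal $n$-operator has a good derivative.
\item Every good normal $n$-operator has a good upper derivative.
\item The principle of $\Sigma^1_n$-dependent choice holds.
\end{enumerate}
\end{theorem}
\begin{proof}
Any derivative is an upper derivative, so (1) implies (2). The step from (2) to (3) is Theorem~\ref{thm:to-dc}. From (3) we get (1) by Lemma~\ref{lem:dc} and Theorems~\ref{thm:partial} and~\ref{thm:from-dc}.
\end{proof}

\begin{theorem}[$\aca_0$]\label{thm:main-bi}
For each fixed $n\geq1$ the following are equivalent:
\begin{enumerate}[label=(\arabic*$'$)]
\item Every good normal $n$-operator has a derivative $S$ such that $S[\alpha]$ is good for each well-order $\alpha$.
\item Every good normal $n$-operator has an upper derivative with this property.
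\item The principle of $\Pi^1_n$-bar induction holds.
\end{enumerate}
\end{theorem}
\begin{proof}
Again the first implication is trivial. The second is Corollary~\ref{cor:to-bi}. Theorems~\ref{thm:partial} and~\ref{thm:from-bi} lead from (3$'$) back to (1$'$).
\end{proof}

The proofs in Section~\ref{sect:reversal} use an upper derivative only through the data in~\eqref{eq:fixed-points}. So statement (2) is also equivalent to the assertion that, for all good normal $Q$ and all good $F$, some good $E$ admits such morphisms $\eta$ and $\xi$.

To conclude, we combine our theorems with known results on subsystems of second order arithmetic. Let us write $\mathbf D_n$ for statement (1) and $\mathbf D'_n$ for statement~(1$'$).

\begin{corollary}\label{cor:consequences}
Over $\aca_0$ we have the following:
\begin{enumerate}[label=(\alph*)]
\item The principle $\mathbf D_2$ is equivalent to $\Delta^1_2$-comprehension together with $\Sigma^1_2$-induction. In particular, it implies that every dilator has a well-founded Bachmann-Howard fixed point.
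\item The principle $\mathbf D_{n+1}$ implies $\Pi^1_n$-comprehension. The principles $\mathbf D_n$ together axiomatize full second order arithmetic with the schema of dependent choice.
\item The principle $\mathbf D_3$ is unprovable in full second order arithmetic with the schema of countable choice.
\item The principle $\mathbf D'_n$ is equivalent to $\omega$-model reflection for $\Pi^1_{n+1}$-formulas. The principles $\mathbf D'_n$ together axiomatize full bar induction. They do not imply $\Pi^1_1$-comprehension.
\end{enumerate}
\end{corollary}
\begin{proof}
By~\cite[Section~VII.6]{Si09}, the principle $\dc{n+1}$ implies $\Delta^1_{n+1}$-comprehension, and $\dc{2}$ is equivalent to $\Delta^1_2$-comprehension with $\Sigma^1_2$-induction. The Bachmann-Howard principle is equivalent to $\Pi^1_1$-comprehension~\cite{Fr19}. So (a) and (b) follow from Theorem~\ref{thm:main-dc}. S.-D.~Friedman, V.~Gitman and V.~Kanovei~\cite{FGK19} have constructed a model of second order arithmetic with the choice schema in which dependent choice fails for a $\Pi^1_2$-formula. This yields (c). According to G.~J\"ager and T.~Strahm~\cite{JS99}, the principle $\bi{n}$ is equivalent to $\omega$-model reflection for $\Pi^1_{n+1}$-formulas. Finally, $\Pi^1_1$-comprehension proves the consistency of full bar induction~\cite[Section~VII.2]{Si09}. So (d) follows from Theorem~\ref{thm:main-bi} and G\"odel's second incompleteness theorem.
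\end{proof}

\end{document}
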